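\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fk}{\mathfrak}
\newcommand{\ul}{\underline}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\boxtimes}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Cx}{\mathsf{C}}

\title{Link homology of two-stranded torus knots in types D and E}
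\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Webster's homology of the torus knot $T(2,2m+1)$ for every minuscule representation of every simply-laced simple Lie algebra. The reduced and unreduced invariants are both the cohomology of a space of representations of the knot group. For the trefoil, this confirms predictions of Gukov--Walcher for $\fk{so}(2N)$ and of Elliot--Gukov for $E_6$.
\end{abstract}

\section{Introduction}

This paper computes the link homology of an infinite family of knots for Lie algebras of types D and E. Webster \cite{Web} constructed a bigraded link homology for every simple Lie algebra and every finite-dimensional representation. An algorithm for the minuscule case is described in \cite{ALR}, but outside type A the only knot whose homology has been determined is, to our knowledge, the unknot \cite{Ag1,Ag3}. For other knots there have been predictions, due to Gukov--Walcher \cite{GW} in the orthogonal case and to Elliot--Gukov \cite{EG} for $E_6$.

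We begin with the trefoil, colored by the $27$-dimensional representation of $E_6$. Elliot and Gukov proposed that its reduced homology has one generator for each of the nine terms of the DAHA--Jones polynomial
\[
1+\mathsf q(\mathsf t+\mathsf t^4)(1-\mathsf t^8)+\mathsf q^2\mathsf t^8(1-\mathsf t^5)(1-\mathsf t^8).
\]
The quantum invariant is the specialization $\mathsf q=\mathsf t$, in which two of these terms cancel. We prove that the Poincar\'e polynomial is $q^{32}$ times
\begin{equation}\label{eq:E6}
1+t^{-2}q^4(1+q^6)(1+t^{-1}q^{16})+t^{-4}q^{20}(1+t^{-1}q^{10})(1+t^{-1}q^{16}).
\end{equation}
These are the nine predicted generators: put $\mathsf q=t^{-2}q^2$ and $\mathsf t=q^2$, and replace each minus sign by $t^{-1}$.

The three summands of (\ref{eq:E6}) have a geometric meaning. They are the cohomology groups of a point, of $\Spin(10)/\mathrm{SU}(5)$, and of $\Spin(10)/\Spin(7)$. These are the components of the space of homomorphisms from the trefoil group to the compact group $E_6$ that send a meridian to a fixed involution.

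To state the general result, let $\fk g$ be a simply-laced simple Lie algebra with a minuscule weight $\la$. Let $G$ be the compact simply connected group, and let $K$ be the centralizer of $c=\exp(\pi i\la)$. We need the following facts, which are reviewed in section~\ref{sec:geom}.
\begin{itemize}[noitemsep]
\item The conjugacy class $X=G/K$ of $c$ is a Hermitian symmetric space. We write $d$ for its complex dimension, $\rho$ for its rank, and $a$ for the even integer listed in Table~\ref{tab}.
\item Each partition $\nu$ with at most $\rho$ parts determines a subgroup $J_\nu\subseteq K$. The space of homomorphisms from the group of $T(2,2m+1)$ to $G$ that send meridians into $X$ is $\bigsqcup_{\nu_1\le m}G/J_\nu$. Those that send a chosen meridian to $c$ form $\bigsqcup_{\nu_1\le m}K/J_\nu$.
\item As in \cite{Wang}, set $\bH(G/J)=\Tor^{H^*(\mathrm BG)}(H^*(\mathrm BJ),\C)$, with $\Tor_i$ in degree $t^{-i}$ and with $q$ recording the degree of the modules. Define $\bH(K/J)$ in the same way using $H^*(\mathrm BK)$. By Cartan's theorem, setting $t=q$ gives the cohomology of the homogeneous space.
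\end{itemize}
All coefficients are complex. We write $\K_\la$ for Webster's homology. The reduced homology $\widetilde\K_\la$ is obtained by cutting the knot open and applying the functor of the resulting tangle to the highest weight object. A class of homological degree $i$ and internal degree $j$ is given bidegree $t^{i+j}q^{-j}$. The unknot has $\widetilde\K_\la=\C$ and $\K_\la=q^{-d}H^*(X)$. We take $T(2,n)$ to be the closure of the $n$th power of the inverse of Webster's crossing.

\begin{thm}\label{thm:main}
For every simply-laced $\fk g$, every minuscule $\la$, and every $m\ge0$, there are isomorphisms of bigraded vector spaces
\begin{align*}
\widetilde\K_\la(T(2,2m+1))&\cong q^{2md}\bigoplus_\nu t^{-2|\nu|}q^{4|\nu|+2a\sum_i(i-1)\nu_i}\,\bH(K/J_\nu)\\
\K_\la(T(2,2m+1))&\cong q^{(2m-1)d}\bigoplus_\nu t^{-2|\nu|}q^{4|\nu|+2a\sum_i(i-1)\nu_i}\,\bH(G/J_\nu)
\end{align*}
where $\nu$ runs over the partitions that fit in a box with $\rho$ rows and $m$ columns.
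\end{thm}

\begin{cor}\label{cor:main}
For the vector representation of $\fk{so}(2N)$ and the minuscule representations of $E_6$ and $E_7$, the reduced homology of $T(2,2m+1)$ has dimension $(2m+1)^\rho$ and Poincar\'e polynomial
\[
q^{2md}\sum_{\rho=s_0\ge s_1\ge\cdots\ge s_m\ge0}\ \prod_{j=0}^{s_1-1}\bigl(1+t^{-1}q^{2d/\rho-ja}\bigr)\prod_{i=1}^m t^{-2s_i}q^{4s_i+as_i(s_i-1)}\qb{s_{i-1}}{s_i}_{q^a}
\]
for $m\ge1$. Here $(d,\rho,a)$ is $(2N-2,2,2N-4)$, $(16,2,6)$, and $(27,3,8)$, respectively.
\end{cor}

For $m=1$ and $E_6$ this is (\ref{eq:E6}). For $m=1$ and $\fk{so}(2N)$ it is the specialization of the Kauffman superpolynomial proposed in \cite{GW}, with $t$ inverted.

\begin{rem}
In type A, Webster's homology agrees with colored $\fk{sl}(N)$ homology \cite{MW}, and the unreduced formula is a theorem of Wang \cite{Wang}, who proved it over the integers. For $\fk{sl}(2)$, the coincidence with representation spaces was observed in \cite{KM,JR}. We do not treat integer coefficients, two-component links, or Lie algebras that are not simply laced.
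\end{rem}

The computation in \cite{Wang} starts from an explicit minimal complex of foams for a two-stranded braid. No such complex is available in types D and E. We instead deform Webster's categories over the polynomial ring $S$ on the roots. A Weyl group symmetry lets us descend from $S$ to its rings of invariants, which is the role played by a nil-Hecke action in \cite{Wang}. The homology of the deformed complexes is then determined by their supports and depths, and no differential has to be written down.

Section~\ref{sec:geom} describes the groups $J_\nu$ and the cohomology of their classifying spaces. Section~\ref{sec:lifts} constructs the deformation and its symmetries. Section~\ref{sec:knots} carries out the computation. Appendix~\ref{sec:app} contains two diagrammatic verifications.

\section{Homogeneous spaces attached to a minuscule weight}\label{sec:geom}

Let $W$ be the Weyl group, normalize the roots to have square length $2$, and write $\la=\omega_o$. Let $W_K$ be the stabilizer of $\la$, and let $\Omega=W\la$. Let $S$ be the polynomial ring on the simple roots $\alpha_i$, each of degree $q^2$. So $H^*(\mathrm BG)=S^W$ and $H^*(\mathrm BK)=S^{W_K}$. We abbreviate
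\[
x=q^2,\qquad y=q^a,\qquad (x;y)_r=\prod_{j=0}^{r-1}(1-xy^j).
\]

\begin{table}[ht]\centering
\begin{tabular}{llccl}
$\fk g$, $\la$&$X$&$\rho$&$a$&$I_r$ for $r\ge2$\\\hline
$A_{N-1}$, $\omega_k$ with $2k\le N$&$\Gr(k,N)$&$k$&$2$&$A_{2r-1}$\\
$D_N$, vector&quadric $Q^{2N-2}$&$2$&$2N-4$&$D_N$\\
$D_N$, half-spin&orthogonal Grassmannian&$\lfloor N/2\rfloor$&$4$&$D_{2r}$\\
$E_6$, $\mathbf{27}$&Cayley plane&$2$&$6$&$D_5$\\
$E_7$, $\mathbf{56}$&Freudenthal variety&$3$&$8$&$D_6$, $E_7$
\end{tabular}
\caption{The minuscule weights, up to diagram automorphism.}\label{tab}
\end{table}

For $\mu\in\Omega$, let $\ell(\mu)$ be the height of $\la-\mu$, and let $r(\mu)=(\la,\la-\mu)$. The following standard facts can be checked from the table.

The level sets $\Omega_0,\ldots,\Omega_\rho$ of $r$ are the orbits of $W_K$. Let $\mu_r$ be the highest element of $\Omega_r$, and let $W_r\subseteq W_K$ be its stabilizer, which is generated by simple reflections. Let $I_r$ be the set of nodes in the support of $\la-\mu_r$, so $I_1=\{o\}$. The set $\Lambda_r=\{\mu\ge\mu_r\}$ is the orbit of $\la$ under the Weyl group of $I_r$, and it meets $\Omega_r$ only in $\mu_r$. The longest element $\theta$ of this Weyl group sends $\la$ to $\mu_r$. The group $W_r$ is the product of the Weyl group of $I_r\setminus\{o\}$ and a group that fixes the roots of $I_r$. Finally, $d_r=\ell(\mu_r)$ equals $r+a\binom r2$, and
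\begin{equation}\label{eq:pi}
\pi_{r,s}(x):=\sum_{\mu\in\Lambda_r\cap\Omega_s}x^{\ell(\mu)}=x^{d_s}\qb rs_y\frac{(x;y)_r}{(x;y)_s(x;y)_{r-s}}.
\end{equation}
Indeed, for $0<s<r$, the quotient $\pi_{r,s}/x^{d_s}$ is the Poincar\'e polynomial of $\Gr(s,r)^2$, $\Gr(2s,2r)$, $Q^a$, or the Cayley plane. Applying $\theta$ gives $x^{d_r}\pi_{r,s}(x^{-1})=\pi_{r,r-s}(x)$.

\begin{lem}\label{lem:identity}
Suppose that $\sum_s\pi_{r,s}\,(x;y)_s\,u_s=\sum_s\pi_{r,r-s}\,(x;y)_s\,v_s$ for $0\le r\le\rho$. Then $v_r=\sum_s\qb rs_yx^{d_s}u_s$.
\end{lem}
\begin{proof}
The system is triangular in the $v_s$, so it suffices to check the proposed solution. Substitute it, divide by $(x;y)_r$, and compare the coefficients of $x^{d_s}\qb rs_yu_s$. With $k=r-s$, what remains is Cauchy's identity
\[
\frac1{(x;y)_k}=\sum_{j=0}^k\qb kj_y\frac{x^jy^{j(j-1)}}{(x;y)_j}.\qedhere
\]
\end{proof}

For $f\in S^{W_K}$ and $\mu=w\la$, write $f(\mu)=wf\in S$. Let $\fk i_\mu\subseteq S$ be the ideal generated by all the differences $f(\mu)-f(\la)$. We have $w\fk i_\mu=\fk i_{w\mu}$ for $w\in W_K$.

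\begin{lem}\label{lem:ideal}
The ideal $\fk i_{\mu_r}$ is generated by elements $g_j=f_j(\mu_r)-f_j(\la)$ of degrees $xy^{j-1}$, for $1\le j\le r$, which form part of a system of polynomial generators of $S^{W_r}$. In particular, $O_r=S^{W_r}/(g_1,\ldots,g_r)$ is a polynomial ring.
\end{lem}
\begin{proof}
The ideal consists of the differences between the restrictions of torus-equivariant cohomology classes on $X$ to two fixed points. The Schubert variety $X_r\subseteq X$ with fixed points $\Lambda_r$ is homogeneous under the subgroup with diagram $I_r$, and its equivariant cohomology is a quotient of that of $X$. So $\fk i_{\mu_r}$ is generated by the elements $\theta f-f$, where $f$ is invariant under the Weyl group of $I_r\setminus\{o\}$.

Choose basic invariants of this group that are eigenvectors of $\theta$. The anti-invariant ones generate the ideal. In type $A_{2r-1}$, they are the differences of the elementary symmetric polynomials in two alphabets. For the quadric, they are a linear form and a Pfaffian. For the half-spin weight of $D_{2r}$ and for $E_7$, they are the invariants of odd polynomial degree. These have the stated degrees, and they are among the basic invariants of $W_r$. Since $S$ is faithfully flat over $S^{W_r}$, they generate the same ideal of $S^{W_r}$ as the elements $f(\mu_r)-f(\la)$. Choose minimal generators from among the latter.
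\end{proof}

We turn to the groups $J_\nu$, referring to \cite{Loos,FK} for the structure theory. Let $\fk a$ be a maximal abelian subspace of the orthogonal complement of the Lie algebra of $K$. The lattice $\{H\in\fk a\mid\exp H\in K\}$ has an orthogonal basis $e_1,\ldots,e_\rho$, on which the restricted Weyl group acts by signed permutations. Let $J_\nu$ be the centralizer in $K$ of $H_\nu=\sum_i\nu_ie_i$. The spaces $G/J_\nu$ are the components of the space of closed geodesics on $X$ \cite{Zil}.

\begin{prop}\label{prop:reps}
The representation spaces of $T(2,2m+1)$ are as described in the introduction.
\end{prop}
\begin{proof}
The knot group is generated by two meridians subject to $(z_1z_2)^mz_1=z_2(z_1z_2)^m$. Conjugate so that $z_1=c$ and $z_2=\exp(H)\,c\exp(-H)=\exp(2H)\,c$ with $H\in\fk a$. Since $c^2$ is central, the relation says that $\exp(2(2m+1)H)=1$, or equivalently that $(2m+1)H$ lies in the lattice. Modulo the lattice and signed permutations, $H=H_\nu/(2m+1)$ for a unique $\nu$ with $\nu_1\le m$. The coordinates of $H$ are smaller than $1/2$, so $H$ is tangent to the unique shortest geodesic from $z_1$ to $z_2$. The stabilizer of the pair is therefore $J_\nu$.
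\end{proof}

\begin{prop}\label{prop:BJ}
Let $s_1\ge s_2\ge\cdots$ be the column lengths of $\nu$. As an $S^{W_K}$-module, $H^*(\mathrm BJ_\nu)$ is a direct sum of shifted copies of $O_{s_1}$, with graded multiplicity $\prod_{i\ge1}\qb{s_i}{s_{i+1}}_y$.
\end{prop}
\begin{proof}
Each $J_\nu$ is generated by its identity component and the centralizer of $\fk a$ in $K$. In each row of Table~\ref{tab}, this centralizer has connected image in the adjoint group. So we may treat $J_\nu$ as connected.

Put $r=s_1$, and let $K_r\subseteq K$ be the centralizer of $\mu_r$, whose Weyl group is $W_r$. Then $J_{(1^r)}$ is a symmetric subgroup of $K_r$. The quotient is the Shilov boundary of the tube domain dual to $X_r$, which is locally one of $\mathrm U(r)$, $S^1\times S^{a+1}$, $\mathrm U(2r)/\mathrm{Sp}(r)$, and $S^1\times E_6/F_4$. For these pairs, $H^*(\mathrm BJ_{(1^r)})$ is the quotient of $H^*(\mathrm BK_r)$ by the anti-invariant generators, which is $O_r$.

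The quotient $J_{(1^r)}/J_\nu$ is a manifold of flags of idempotents in a Euclidean Jordan algebra of rank $r$ with Peirce multiplicity $a$. Its Bruhat cells have dimensions divisible by the even number $a$, and they are counted by the stated $y$-multinomial coefficient. Now apply the Leray--Hirsch theorem to $\mathrm BJ_\nu\to\mathrm BJ_{(1^r)}$.
\end{proof}

\begin{prop}\label{prop:tor}
In the cases of Corollary~\ref{cor:main}, $\bH(K/J_{(1^r)})$ has Poincar\'e polynomial $\qb\rho r_y\prod_{j=0}^{r-1}(1+t^{-1}q^{2d/\rho-ja})$.
\end{prop}
\begin{proof}
This group is the Koszul homology of $g_1,\ldots,g_r$ acting on $H^*(K/K_r)$. If $r=\rho$ and $\fk g\ne E_6$, then $K_r=K$ and we get an exterior algebra.

Otherwise we use the fact that $g_1$ is proportional to an ample class. For $r=1$, the space $K/K_1$ is $Q^{2N-4}$, the ten-dimensional spinor variety, or the Cayley plane. By the hard Lefschetz theorem, the cokernel of $g_1$ is $1+x^{N-2}$, $1+x^3$, or $1+x^4+x^8$, and the kernel is Poincar\'e dual to it. For $E_7$ and $r=2$, we again have the Cayley plane. The element $g_2$ has degree $x^5$, so it is a multiple of $g_1$ and contributes a factor $1+t^{-1}x^5$.

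For $E_6$ and $r=2$, the group $W_2$ has type $D_4$. Its quartic indecomposable invariants form the two-dimensional representation of the triality group. The image of $S^{W_K}$ is the line fixed by one transposition, and $g_2$ spans the line negated by another. These lines differ, and it follows that $S^{W_K}\to O_2$ is onto. Comparing the degrees $1,2,4,5,6,8$ and $1,2,4,6$ of the generators shows that the kernel is generated by a regular sequence in degrees $x^5$ and $x^8$.
\end{proof}

\section{Equivariant lifts of Webster's functors}\label{sec:lifts}

We use the following results of Webster \cite[sections 4--8]{Web}; see also \cite{LW}. Modules are graded and finite-dimensional, and we take $Q_{ij}(u,v)=\pm(u-v)$ for adjacent nodes. Let $\ul\la$ be a sequence whose terms are $\la$ or $\la^*=-w_0\la$.
\begin{enumerate}[label=(W\arabic*),noitemsep]
\item The algebra $T^{\ul\la}$ is quasi-hereditary, with a duality that fixes the simple modules. The standard, costandard, and simple modules $\Delta_{\ul\mu},\nabla_{\ul\mu},L_{\ul\mu}$ are labeled by sequences of weights. Among labels with a given sum, the smaller ones are those with higher partial sums. The standard modules categorify the pure tensors. There are exact standardization functors $M\bx N$, and $\Delta_{\ul\mu}=\C_{\mu_1}\bx\C_{\mu_2}\bx\cdots$, where $\C_\mu$ is the simple module of weight $\mu$ for one red strand.
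\item There is a categorical action of $\fk g$. The module $E_j(M\bx N)$ is an extension of $E_jM\bx N$ and $M\bx E_jN$, and likewise for $F_j$. The simple modules form the tensor product crystal, with the convention that for $\fk{sl}(2)$ the label $(-,+)$ is killed by $E$.
\item Each crossing gives a derived equivalence $\B_k$, defined by a bimodule. These satisfy the braid relations, commute with $E_j$ and $F_j$, and categorify the braiding. The half twist $\B_\tau$ is a Ringel duality, so it sends $\Delta_{\ul\mu}$ to the costandard module with the reversed label, up to an internal shift.
\item Exactly one simple $T^{\la,\la^*}$-module $L$ of weight zero is killed by every $E_j$. Cups and caps are given by bimodules and are adjoint up to shift. A cup to the right of all other strands acts by the strongly equivariant functor $-\bx L$. Up to isomorphism and shift, the functor of a tangle depends only on its isotopy class.
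\end{enumerate}
We write $L'$ for the analogue of $L$ over $T^{\la^*,\la}$. A crossing among the strands of $M$, or among those of $N$, commutes with forming $M\bx N$; see Lemma~\ref{lem:std}.

We denote shifts of objects by monomials, so that $t$ raises the homological degree and $tq^{-1}$ raises the internal degree. We normalize the crossing $\B$ of two strands labeled $\la$ so that it fixes $\Delta_{\la,\la}$. The leading coefficient of the R-matrix then gives
\begin{equation}\label{eq:cross}
\B\Delta_{\la,\mu}\cong(tq^{-1})^{r(\mu)}\nabla_{\mu,\la},\qquad \B\Delta_{\mu,\la}\cong(tq^{-1})^{r(\mu)}\nabla_{\la,\mu}.
\end{equation}

Let $T$ be the summand of $T^{\ul\la}$ of a fixed weight. Let $p_i\in T$ be the sum of the dots on all black strands labeled $i$. It is central of degree $2$, and it acts in the same way on both sides of the bimodules for crossings, cups, caps, and standardization. Give $\alpha_i\in S$ homological degree $2$ and internal degree $-2$, which is bidegree $t^0q^2$, and put $\fk w=\sum_i\alpha_ip_i$.

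\begin{df}
A \emph{lift} of a bounded complex $M$ of projective $T$-modules is a $T\otimes S$-linear endomorphism $\delta$ of $M\otimes S$, of bidegree $t$, which reduces to the differential modulo the $\alpha_i$ and satisfies $\delta^2=\fk w$. Lifts form a pretriangulated dg category $\E(T)$ with morphism complexes
\[
\Cx(M,N)=(\Hom_T(M,N)\otimes S,\ [\delta,-]).
\]
An object is \emph{rigid} if its reduction has no self-extensions of negative homological degree.
\end{df}

A lift is a system of higher homotopies in the sense of Eisenbud \cite{Eis}. Similar curved complexes are used in link homology in \cite{GH,CLS}. Each $\Cx(M,N)$ is a bounded complex of finitely generated graded free $S$-modules whose reduction is $\RHom_T(M,N)$. By Nakayama's lemma, quasi-isomorphisms between such complexes can be detected after reduction. When we say that a lift is killed by $E_j$, we mean that its reduction is.

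\begin{lem}\label{lem:lift}
A closed morphism in $\E(T)$ is invertible up to homotopy if its reduction is. If $M$ has no negative self-extensions and the $p_i$ act on it by zero in the derived category, then $M$ has a lift, and every isomorphism between the reductions of two such lifts can be lifted.
\end{lem}
\begin{proof}
If $h$ contracts the reduction of the cone, then $[\delta,h]$ is the identity plus a nilpotent operator. This proves the first claim. For the rest, work order by order in the $\alpha_i$. At order $k\ge1$, the obstruction to extending $\delta$ lies in homological degree $2-2k$, and for $k=1$ it is the action of the $p_i$. The obstruction to extending a morphism lies in degree $1-2k$.
\end{proof}

So standard, costandard, and simple modules have unique lifts, which we denote by the same letters. The lemma applies equally to a complex of bimodules, with $\fk w$ replaced by $\fk w^{\rm left}-w(\fk w)^{\rm right}$, where $w\in W$ acts on $S$. Tensoring with such a lift gives a $w$-semilinear dg functor. Taking $w=1$, we lift crossings, cups, caps, and standardization. Equivalences lift to equivalences.

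We have $\Cx(\Delta_u,\nabla_u)\simeq S$ and $\Cx(\Delta_u,\nabla_v)\simeq0$ for $u\ne v$, and the $\Delta_u$ form a full exceptional collection over $S$. Every object $M$ therefore has two canonical filtrations. The \emph{$\nabla$-filtration} has subquotients $\nabla_v\otimes\Cx(\Delta_v,M)$, with smaller labels coming first. The \emph{$\Delta$-filtration} has subquotients $\Delta_v\otimes\Cx(M,\nabla_v)^\vee$, with larger labels coming first.

In weight zero for $(\la,\la^*)$, we abbreviate the label $(\mu,-\mu)$ to $\mu$. The functor $\C_\la\bx-$ identifies this category with the part of the weight $\la$ category for $(\la,\la,\la^*)$ whose labels begin with $\la$. Those labels form a lower set, so the functor is fully faithful and preserves standard and costandard objects. We use the same names for objects and their images. We say that a statement holds \emph{generically} if it holds after inverting the roots in $S$.

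\begin{lem}\label{lem:refl}
If the weight of $T$ is orthogonal to $\alpha_j$, then the Rickard complex lifts to an $s_j$-semilinear autoequivalence $\Theta_j$ of $\E(T)$. Before lifting, there is a natural map $q\,\mathrm{Id}\to\Theta_j$ that is invertible on objects killed by $E_j$. In the two categories just described, $\Theta_j\cong\Theta_j^{-1}$ generically, and
\[
\Theta_j\Delta_\mu\cong\Delta_{s_j\mu},\qquad\Theta_j\nabla_{s_j\mu}\cong\nabla_\mu\qquad\text{if }(\mu,\alpha_j)=1.
\]
\end{lem}

The proof is in Appendix~\ref{sec:app}. We record three consequences.

First, induction on $\ell(\mu)$, starting from $\Delta_\la=\nabla_\la$, shows that $\Delta_\mu\to\nabla_\mu$ is generically invertible. So generically the $\Delta_\mu$ are mutually orthogonal, and $\Theta_j$ takes $\Delta_\mu$ to a shift of $\Delta_{s_j\mu}$ for every $\mu$.

Second, if $Z$ is rigid and killed by $E_j$, then $\Theta_jZ\cong qZ$ by Lemma~\ref{lem:lift}. For $(\mu,\alpha_j)=1$ and $s=s_j$, this gives
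\begin{equation}\label{eq:shift}
\begin{gathered}
\Cx(\Delta_{s\mu},Z)\simeq q^{-1}s^*\Cx(\Delta_\mu,Z),\qquad\Cx(\nabla_{s\mu},Z)\simeq q\,s^*\Cx(\nabla_\mu,Z),\\
\Cx(Z,\nabla_{s\mu})\simeq q^{-1}s^*\Cx(Z,\nabla_\mu).
\end{gathered}
\end{equation}
After reduction, these formulas hold without assuming rigidity.

Third, if $M$ and $Z$ are both rigid and killed by $E_j$, then $\Theta_j$ induces an $s_j$-semilinear automorphism $\sigma_j$ of $\Cx(M,Z)$, compatible with composition up to homotopy. By naturality, $\sigma_j$ acts as the identity on the homology of the reduction. The next lemma shows that this suffices for descent, even though we have not checked any relations among the $\sigma_j$. See \cite{Lon} for a related criterion for modules.

\begin{lem}\label{lem:descent}
Let $W'\subseteq W$ be generated by simple reflections. Let $\bar R$ be a commutative graded $S^{W'}$-algebra that is finite and free, and let $R=S\otimes_{S^{W'}}\bar R$. Let $C$ be a bounded complex of finitely generated graded $R$-modules. Suppose that for each simple reflection $s\in W'$, some isomorphism $s^*C\to C$ in the derived category induces the identity on $H(C\otimes^L_S\C)$. Then $C\simeq S\otimes_{S^{W'}}\bar C$ for a complex $\bar C$ of $\bar R$-modules.
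\end{lem}
\begin{proof}
The pairs consisting of $w\in W'$ and an isomorphism $w^*C\to C$ that induces the identity on $H(C\otimes_S^L\C)$ form a linear algebraic group, which surjects onto $W'$. The endomorphisms of $C$ that induce zero form an ideal in a finite-dimensional algebra. By Nakayama's lemma this ideal has no nonzero idempotent, so it is nilpotent. The kernel of the surjection is thus unipotent, and the surjection splits.

Now $W'$ acts on $C$ in the derived category of $\bar R$-modules. Let $\bar C$ be the image of the averaging idempotent. To see that $S\otimes_{S^{W'}}\bar C\to C$ is a quasi-isomorphism, we must show that
\[
H\bigl(C\otimes_S^LS/(S^{W'}_+)\bigr)^{W'}\to H(C\otimes^L_S\C)
\]
is bijective. The positive-degree part of the coinvariant algebra is filtered by nontrivial irreducible representations $U$ of $W'$. Each contributes $U\otimes H(C\otimes^L_S\C)$, which has no invariants.
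\end{proof}

We now introduce the objects against which the knot will be tested. By the crystal rule, the simple module with label $\mu$ is killed by $E_j$ exactly when $(\mu,\alpha_j)\le0$. So the simple module $L^r$ with label $\mu_r$ is killed by $E_j$ for $j\in I_r$. Starting from $\mu_r$ and applying (\ref{eq:shift}), we find
\begin{equation}\label{eq:stalks}
\Cx(\Delta_\mu,L^r)\simeq\Cx(L^r,\nabla_\mu)\simeq q^{d_r-\ell(\mu)}S\qquad\text{for }\mu\in\Lambda_r,
\end{equation}
and these complexes are acyclic for $\mu\notin\Lambda_r$. The same holds for $L$, with $d$ and $\Omega$ in place of $d_r$ and $\Lambda_r$.

Let $L_{\le r}\to L$ be the step of the $\nabla$-filtration containing the labels with $r(\mu)\le r$. Let $N_r$ be the cone of $L_{\le r-1}\to L_{\le r}$. Let $M_r\to L_{\le r}$ be the step of the $\Delta$-filtration of $L_{\le r}$ containing the labels in $\Omega_r$, and let $\kappa\colon M_r\to N_r$ be the composite. The cone of $\kappa$ has only labels with $r(\mu)<r$, so $\kappa$ identifies both $\Cx(M_r,M_r)$ and $\Cx(N_r,N_r)$ with $\Cx(M_r,N_r)$.

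For $j\ne o$, the functor $F_jE_j$ preserves the subcategory generated by the $\Delta_\mu$, or by the $\nabla_\mu$, with $\mu\in\Omega_r$. It therefore commutes with these truncations. Hence $M_r$ and $N_r$ are killed by $E_j$ for $j\ne o$.

\begin{prop}\label{prop:rings}
The objects $L$, $M_r$, and $N_r$ are rigid. Their endomorphism complexes have homology only in $t$-degree zero, where it is
\[
R=S\otimes_{S^W}S^{W_K}\quad\text{for }L,\qquad R_r=S\otimes_{S^{W_K}}S^{W_r}\quad\text{for }M_r\text{ and }N_r.
\]
The $\sigma_j$ act through the first tensor factor. An element $f\in S^{W_K}\subseteq R$ acts on $\Cx(\Delta_\mu,L)$ by $f(\mu)$, and $f\in S^{W_r}\subseteq R_r$ acts on $\Cx(\Delta_{w\mu_r},M_r)$ by $wf$.
\end{prop}
\begin{proof}
We treat $M_r$. The case of $N_r$ follows using $\kappa$, and the argument for $L$ is the same with $W$ in place of $W_K$.

For $\mu\in\Omega_r$, we have $\Cx(\Delta_\mu,M_r)\simeq\Cx(\Delta_\mu,L)\simeq q^{d-\ell(\mu)}S$. At the lowest weight $\mu'$ of $\Omega_r$, which is a maximal label of $M_r$, the complex $\Cx(M_r,\nabla_{\mu'})$ is dual to this one. The other $\Cx(M_r,\nabla_\mu)$ are then given by (\ref{eq:shift}). The $\Delta$-filtration shows that the homology $R'$ of $\Cx(M_r,M_r)$ is free over $S$, lies in $t$-degree zero, and has graded rank $\sum_{\mu\in\Omega_r}x^{\ell(\mu')-\ell(\mu)}$. This rank is the Poincar\'e polynomial of $K/K_r$. In particular, $M_r$ is rigid.

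Generically $M_r$ is a sum of shifts of the $\Delta_\mu$ with $\mu\in\Omega_r$. So its action on the complexes $\Cx(\Delta_\mu,M_r)$ embeds $R'$ in the ring of functions $\Omega_r\to S$. On these functions, $\sigma_j$ is the natural action of $s_j$. Thus $W_K$ acts on $R'$, and it acts trivially on the reduction. Averaging a basis gives $R'=S\otimes_{S^{W_K}}(R')^{W_K}$. Evaluation at $\mu_r$ embeds $(R')^{W_K}$ in $S^{W_r}$, and the two rings have the same Hilbert series.
\end{proof}

The endomorphism dg algebras of these objects are therefore quasi-isomorphic to their homology, by truncation. So $\Cx(M_r,Z)$ and $\Cx(N_r,Z)$ are naturally objects of the derived category of $R_r$-modules. They satisfy the hypothesis of Lemma~\ref{lem:descent} for $W_K$ whenever $Z$ is rigid and killed by $E_j$ for $j\neq o$.

The last ingredient is an analogue of sliding a dot along a strand. Call $P$ \emph{exceptional of type} $\ul\mu$ if $\Cx(P,P)\simeq S$ and its class in the ungraded Grothendieck group is $\pm[\Delta_{\ul\mu}]$. Standard and costandard objects are exceptional. A crossing permutes the type, because the ungraded braiding is the flip.

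\begin{lem}\label{lem:slide}
For $f\in S^{W_K}$, the category of lifts for $(\la,\la,\la^*)$ has a Hochschild cohomology class $\phi_f$ of $t$-degree zero that acts by $f(\mu_2)$ on every exceptional object of type $(\mu_1,\mu_2,\mu_3)$.
\end{lem}
\begin{proof}
After conjugating by $\B_2$, we may work with $(\la,\la^*,\la)$ and seek a class that acts by $f(\mu_3)$. Let $\Phi(P)$ be obtained from $\B_3(P\bx L)$ by capping off the last two strands. By the first Reidemeister move and Lemma~\ref{lem:lift}, a shift of $\Phi$ is isomorphic to the identity functor. The action of $f$ on $L$ thus defines a class $\phi_f$.

The $\Delta$-filtration of $L$ filters $\Phi$ by functors $\Phi_\mu$, and $f$ acts on $\Phi_\mu$ by $f(\mu)$. If $P$ is exceptional, the scalar by which $\phi_f$ acts on $P$ is its supertrace on $\Cx(P,\Phi P)$ over the fraction field of $S$. This is $\sum_\mu f(\mu)\chi_\mu$, where $\chi_\mu$ is the Euler characteristic of $\Cx(P,\Phi_\mu P)$ and $\sum_\mu\chi_\mu=1$. In the ungraded Grothendieck group, the cap pairs the weights $\mu_3$ and $-\mu$. So $\chi_\mu=0$ unless $\mu=\mu_3$.
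\end{proof}

\section{Link homology of two-stranded torus knots}\label{sec:knots}

We work with $(\la,\la,\la^*)$ in weight $\la$, and set $Z_n=\B_1^{-n}L$. This object is rigid and is killed by every $E_j$. By adjunction, the reduced homology of $T(2,n)$ is the homology of the reduction of $\Cx(L,Z_n)$, up to a shift that depends affinely on $n$. Put
\[
U_\mu(n)=\Cx(\nabla_\mu,Z_n),\qquad V_\mu(n)=\Cx(\Delta_\mu,Z_n).
\]
The canonical map $\Delta_\mu\to\nabla_\mu$ induces $U_\mu(n)\to V_\mu(n)$.

Here is the plan. The two filtrations of $L$ filter $\Cx(L,Z_n)$ by the $U_\mu(n)$ and by the $V_\mu(n)$. We show that $U_\mu(n+2)$ is a shift of $V_\mu(n)$, and that for odd $n$ both are supported in codimension $r(\mu)$. Comparing the two filtrations then determines the $V_\mu(n)$ from the $U_\mu(n)$, which sets up an induction. The comparison also shows that $U_{\mu_r}(n)\to V_{\mu_r}(n)$ is split injective on homology. This map splits $\Cx(L,Z_n)$, much as an intersection form splits a sheaf in \cite{dCM}.

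\begin{lem}\label{lem:step}
For every $n$, we have $U_\mu(n+2)\simeq(t^{-2}x)^{r(\mu)}x^{\ell(\mu)}V_\mu(n)$. Moreover, $U_\mu(1)\simeq V_\mu(-1)\simeq0$ for $\mu\neq\la$, and $U_\la(1)\simeq V_\la(-1)\simeq q^dS$.
\end{lem}
\begin{proof}
We use the following observation. Let $F$ be the lift of a bimodule functor, and suppose that $\Cx(F\Delta_u,N)$ has rank one homology for $u=v$ after reduction and is acyclic for $u\ne v$. Then $\Cx(FP,N)\simeq\Cx(P,\nabla_v)$, up to a shift independent of $P$. Indeed, before lifting, the right adjoint of $F$ sends $N$ to a shift of $\nabla_v$. The counit spans $\RHom(F\nabla_v,N)$, so it lifts, and composing with the lift is a quasi-isomorphism by Nakayama's lemma.

Let $D=\Delta_{\la,\mu}$. Its label is minimal, so also $D=\nabla_{\la,\mu}$. Apply the observation to $F=-\bx\C_{-\mu}$ and $N=L$. By Lemma~\ref{lem:std} and (\ref{eq:stalks}),
\begin{equation}\label{eq:V}
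V_\mu(n)\simeq\Cx(F\B^nD,L)\simeq q^{d-\ell(\mu)}\Cx(\B^nD,D).
\end{equation}
Here and below, isomorphisms between rigid objects are lifted by Lemma~\ref{lem:lift}.

Next, let $Y=L'\bx\C_\la$. It is killed by every $E_j$, so by the crystal rule the labels of its composition factors all end in $\la$. In the quotient category with those labels it becomes $L'$. Hence $Y$ is simple, and so it is self-dual. Its $\Delta$-filtration has one term for each label $(-\mu,\mu,\la)$ and no others. By duality, the observation applies to $F=\C_{-\mu}\bx-$ and $N=Y$, with $v=(\mu,\la)$.

Up to shift, $\B_\tau^{-1}$ sends $\nabla_\mu$ to $\Delta_{-\mu,\mu,\la}$ by (W3), and it sends $Z_n$ to $\B_2^{-n}Y$ by (W4). So
\[
U_\mu(n)\simeq q^{d+\ell(\mu)}\Cx(\B^n\Delta_{\mu,\la},\nabla_{\mu,\la}).
\]
The shift is independent of $n$, and we have read it off at $n=0$, where $\Cx(\nabla_\mu,L)\simeq q^{d+\ell(\mu)}S$ by (\ref{eq:shift}). By (\ref{eq:cross}), the complex $\Cx(\B^n\Delta_{\mu,\la},\nabla_{\mu,\la})$ is $(t^{-2}x)^{r(\mu)}\Cx(\B^{n-2}D,D)$. Comparing with (\ref{eq:V}) proves the first claim. For the second, $\Cx(D,\B D)$ is a shift of $\Cx(\Delta_{\la,\mu},\nabla_{\mu,\la})$, which is acyclic unless $\mu=\la$.
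\end{proof}

The two filtrations of $L$ now give $\Cx(L,Z_1)\simeq S$ and $\Cx(L,Z_{-1})\simeq q^{2d}S$. Both knots are unknots, so
\begin{equation}\label{eq:red}
\widetilde\K_\la(T(2,n))=q^{(n-1)d}H\bigl(\Cx(L,Z_n)\otimes_S\C\bigr).
\end{equation}
From now on, $n=2m+1$ is odd and positive.

\begin{lem}\label{lem:ann}
The ideal $\fk i_\mu$ annihilates the homology of $U_\mu(n)$ and $V_\mu(n)$. The elements $g_1,\ldots,g_r\in R_r$ act by zero on $\Cx(M_r,Z_n)$ and $\Cx(N_r,Z_n)$ in the derived category of $R_r$-modules.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:rings}, an endomorphism of $Z_n$ is determined by its action on the complexes $\Cx(\B_1^{-n}\Delta_\mu,Z_n)$. Since $n$ is odd, $\B_1^{-n}\Delta_\mu$ is exceptional of type $(\mu,\la,-\mu)$. So $\phi_f$ acts on $Z_n$ by $f(\la)$. It acts on $\Delta_\mu$ and $\nabla_\mu$ by $f(\mu)$, and hence on $M_r$ and $N_r$ by $f(\mu_r)\in S^{W_r}\subseteq R_r$.

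A Hochschild class acts on a morphism complex in the same way through either argument. This holds in the derived category of $R_r$-modules, because a Hochschild class of $R_r$ of $t$-degree zero is just an element of $R_r$.
\end{proof}

We call a bigraded module \emph{even} if it vanishes in odd $t$-degrees. If the subquotients of a filtered complex have even homology, then their homology modules are the subquotients of a filtration on the total homology.

\begin{prop}\label{prop:free}
The modules $H(U_\mu(n))$ and $H(V_\mu(n))$ are even and free over $S/\fk i_\mu$. For each $r$, the map $H(U_{\mu_r}(n))\to H(V_{\mu_r}(n))$ is split injective.
\end{prop}
\begin{proof}
We induct on $n$. By Lemma~\ref{lem:step}, we may assume the claim for every $U_\mu(n)$. We prove the rest by induction on $r=r(\mu)$. For $r=0$ we have $U_\la=V_\la$. For $r>0$, it suffices by (\ref{eq:shift}) to treat $U=U_{\mu_r}(n)$ and $V=V_{\mu_r}(n)$.

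The two filtrations of $L^r$ give distinguished triangles
\[
U\to\Cx(L^r,Z_n)\to U',\qquad V'\to\Cx(L^r,Z_n)\to V.
\]
The complexes $U'$ and $V'$ are filtered by $q$-shifts of $U_\mu(n)$ and $V_\mu(n)$, for $\mu\in\Lambda_r\setminus\{\mu_r\}$. These weights all have $r(\mu)<r$. By induction and Lemma~\ref{lem:ideal}, $H(U')$ and $H(V')$ are even, have projective dimension less than $r$ over $S$, and have associated primes of height less than $r$.

Let $Q$ be the cone of $U\to V$. By the octahedral axiom, it is also the cone of $V'\to U'$. By Lemma~\ref{lem:ann}, $H(Q)$ is supported in codimension at least $r$. The kernel of $H(V')\to H(U')$ is a quotient of a shift of $H(Q)$, and $H(V')$ has no nonzero submodule with such small support. So the kernel is zero. Thus $H(Q)=H(U')/H(V')$ is even and has projective dimension at most $r$. We obtain an exact sequence
\begin{equation}\label{eq:ses}
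0\to H(U)\to H(V)\to H(Q)\to0.
\end{equation}
So $H(V)$ is also even, with projective dimension at most $r$.

Both $\Delta_{\mu_r}$ and $Z_n$ are rigid and are killed by $E_j$ whenever $s_j\in W_r$. By Lemma~\ref{lem:descent}, $H(V)=S\otimes_{S^{W_r}}\bar H$. The module $\bar H$ is annihilated by $g_1,\ldots,g_r$ and has projective dimension at most $r$ over $S^{W_r}$. It therefore has maximal depth over the polynomial ring $O_r$, so it is free over $O_r$. Hence $H(V)$ is free over $S/\fk i_{\mu_r}$.

Finally, $H(Q)$ has maximal depth over $S/\fk i_{\mu_r}$, and it has finite projective dimension over this ring by (\ref{eq:ses}). It is free by the Auslander--Buchsbaum formula, so (\ref{eq:ses}) splits.
\end{proof}

By (\ref{eq:shift}), for $\mu\in\Omega_r$ we may write the graded ranks of these two free modules as $q^{d+\ell(\mu)}u_r(n)$ and $q^{d-\ell(\mu)}v_r(n)$. Put $w_r(m)=x^{d_r}u_r(2m+1)$.

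\begin{prop}\label{prop:ranks}
We have
\[
w_r(m)=\sum_\nu t^{-2|\nu|}q^{4|\nu|+2a\sum_i(i-1)\nu_i}\prod_{i\ge1}\qb{s_i}{s_{i+1}}_y,
\]
where $\nu$ runs over the partitions with exactly $r$ parts and $\nu_1\le m$, and the $s_i$ are its column lengths.
\end{prop}
\begin{proof}
Compute the Hilbert series of $H(\Cx(L^r,Z_n))$ from each of the two filtrations, using (\ref{eq:stalks}). All the terms are even, and the Hilbert series of $S/\fk i_\mu$ is $(x;y)_{r(\mu)}$ times that of $S$. We obtain
\[
\sum_s\pi_{r,s}(x)\,(x;y)_s\,u_s(n)=\sum_sx^{d_r}\pi_{r,s}(x^{-1})\,(x;y)_s\,v_s(n).
\]
Lemma~\ref{lem:identity} gives $v_r(n)=\sum_s\qb rs_yw_s(m)$, and Lemma~\ref{lem:step} gives $u_r(n+2)=(t^{-2}x)^rv_r(n)$. Therefore
\[
w_r(m+1)=t^{-2r}q^{4r+ar(r-1)}\sum_s\qb rs_yw_s(m),\qquad w_r(0)=\delta_{r,0}.
\]
The proposed formula satisfies the same recursion, as one sees by deleting the first column of $\nu$.
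\end{proof}

\begin{prop}\label{prop:split}
There is a quasi-isomorphism of complexes of $S$-modules
\[
\Cx(L,Z_n)\simeq\bigoplus_{r=0}^\rho w_r(m)\;S\otimes_{S^{W_K}}O_r.
\]
\end{prop}
\begin{proof}
Let $\bar R_r=R_r/(g_1,\ldots,g_r)=S\otimes_{S^{W_K}}O_r$, and let $C$ be either $\Cx(N_r,Z_n)$ or $\Cx(M_r,Z_n)$.

\emph{The homology of $C$ is free over $\bar R_r$.} The complex $C$ is filtered by $q$-shifts of the $U_\mu(n)$, or of the $V_\mu(n)$, with $\mu\in\Omega_r$. So $H(C)$ is even and has projective dimension at most $r$ over $S$. By Lemmas~\ref{lem:descent} and \ref{lem:ann}, it is $S\otimes_{S^{W_K}}\bar H$ for an $O_r$-module $\bar H$. This module has maximal depth, so it is free. For $C=\Cx(N_r,Z_n)$, the subquotients are $q^{\ell(\mu)-d}U_\mu(n)$, and comparing Hilbert series shows that the graded rank is $w_r(m)$.

\emph{The complex $C$ is quasi-isomorphic to its homology.} The $g_j$ form a regular sequence in $R_r$ and act by zero on $C$ in the derived category. Tensoring with one Koszul factor at a time shows that $C\otimes^L_{R_r}\bar R_r$ is a direct sum of $2^r$ shifts of $C$. It is also a complex of $\bar R_r$-modules with free homology, so it is a direct sum of shifts of $\bar R_r$. By the Krull--Schmidt theorem, the same is true of $C$.

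\emph{The map $\kappa^*\colon\Cx(N_r,Z_n)\to\Cx(M_r,Z_n)$ has a retraction over $S$.} By the previous step, it suffices to find a retraction on homology. Consider the first step $\nabla_{\mu_r}\to N_r$ of the $\nabla$-filtration and a generator $\Delta_{\mu_r}\to M_r$, with shifts omitted. The two resulting maps $\Delta_{\mu_r}\to N_r$ both generate $\Cx(\Delta_{\mu_r},N_r)$. After rescaling, we get a commutative square of $R_r$-modules
\[
\begin{array}{ccc}
H(\Cx(N_r,Z_n))&\xrightarrow{\ \kappa^*\ }&H(\Cx(M_r,Z_n))\\
\downarrow&&\downarrow\\
H(U_{\mu_r}(n))&\longrightarrow&H(V_{\mu_r}(n))
\end{array}
\]
where $R_r$ acts on the bottom row through evaluation at $\mu_r$. The left map is onto by evenness. Its source and target have the same number of generators, so it becomes bijective after applying $\otimes_{R_r}\C$. The bottom map remains injective by Proposition~\ref{prop:free}. So $\kappa^*\otimes_{R_r}\C$ is injective. A map of graded free $\bar R_r$-modules with this property is split injective.

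To conclude, observe that $\kappa^*$ factors through the first map in the triangle
\[
\Cx(N_r,Z_n)\to\Cx(L_{\le r},Z_n)\to\Cx(L_{\le r-1},Z_n).
\]
That map therefore has a retraction, and the triangle splits. By induction on $r$, the complex $\Cx(L,Z_n)$ is the direct sum of the $\Cx(N_r,Z_n)$.
\end{proof}

For the unreduced invariant, we work with $(\la^*,\la,\la,\la^*)$ in weight zero. Put $Z=\B_2^{-n}(L'\bx L)$. Up to shift, $\K_\la(T(2,n))$ is the homology of the reduction of $\Cx(L'\bx L,Z)$.

\begin{prop}\label{prop:unred}
There is a quasi-isomorphism $\Cx(L'\bx L,Z)\simeq\bigoplus_rw_r(m)\;S\otimes_{S^W}O_r$.
\end{prop}
\begin{proof}
Let $C=\Cx(L'\bx L,Z)$, and let $P=\Delta_{-\la,\la}$ be the standard module with top $L'$. By Proposition~\ref{prop:rings} applied to $\la^*$, the endomorphism ring of $L'$ is $R=S\otimes_{S^W}S^{W_K}$, where we identify the invariants with $S^{W_K}$ by their action on $\Cx(P,L')\simeq S$. Through $L'$, this ring acts on $C$.

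The functor $-\bx L$ commutes with every $\Theta_j$, by (W4) and Lemma~\ref{lem:lift}. The object $Z$ is rigid and killed by every $E_j$. So Lemma~\ref{lem:descent} gives $C\simeq S\otimes_{S^W}\bar C$ for a complex $\bar C$ of $S^{W_K}$-modules.

We claim that composition gives a quasi-isomorphism
\[
S\otimes_{S^{W_K}}\bar C\simeq C\otimes^L_R\Cx(P,L')\longrightarrow\Cx(P\bx L,Z).
\]
It suffices to check this after reduction. Let $N$ be the image of $Z$ under the right adjoint of $-\bx L$. The map becomes
\[
\RHom(L',N)\otimes^L_{\RHom(L',L')}\RHom(P,L')\to\RHom(P,N),
\]
which is an isomorphism for any $N$ built from shifts of $L'$. Our $N$ is of this form, since it is killed by every $E_j$.

Now $P\bx L=\C_{-\la}\bx(\C_\la\bx L)$. The labels that begin with $-\la$ form an upper set. So $\C_{-\la}\bx-$ is fully faithful, and its image has no maps to the cone of $P\bx L\to L'\bx L$. Together with Lemma~\ref{lem:std}, this gives
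\[
\Cx(P\bx L,Z)\simeq\Cx(\B_2^n(P\bx L),P\bx L)\simeq\Cx(L,Z_n).
\]
By Proposition~\ref{prop:split}, the complexes $\bar C$ and $\bigoplus_rw_r(m)\,O_r$ become isomorphic after extending scalars from $S^{W_K}$ to $S$. Restricting back multiplies each of them by the graded rank of $S$ over $S^{W_K}$. They are therefore isomorphic, by the Krull--Schmidt theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
By Propositions~\ref{prop:BJ} and \ref{prop:ranks},
\[
\bigoplus_rw_r(m)\,O_r\cong\bigoplus_{\nu_1\le m}t^{-2|\nu|}q^{4|\nu|+2a\sum_i(i-1)\nu_i}H^*(\mathrm BJ_\nu).
\]
Apply $\otimes^L_S\C$ to Propositions~\ref{prop:split} and \ref{prop:unred}. The result is the torsion product of this module with $\C$ over $S^{W_K}$ in the first case, and over $S^W$ in the second. The reduced shift is given by (\ref{eq:red}). The comparison with $\Cx(L,Z_n)$ in the last proof is also valid for $n=-1$, so the two unknots $n=\pm1$ fix the unreduced shift to be $q^{(n-2)d}$. This proves the theorem.

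The polynomial in the corollary follows from Proposition~\ref{prop:tor}. At $q=t=1$ it equals $\sum_r\binom\rho r2^rm^r=(2m+1)^\rho$.
\end{proof}

\appendix
\section{Crossings and Rickard complexes}\label{sec:app}

\begin{lem}\label{lem:std}
If $\B$ is a crossing of two red strands of $M$, then $\B(M\bx N)\cong\B M\bx N$. If it is a crossing of two red strands of $N$, then $\B(M\bx N)\cong M\bx\B N$.
\end{lem}
\begin{proof}
Let $T'$ and $T''$ be the algebras acting on $M$ and $N$. Each side is a derived tensor product with the image of the regular module. On the right, this image is a module because standardization is exact. On the left, it is the module $A=\B(T'\bx T'')$, because $T'\bx T''$ has a standard filtration and a crossing sends standard modules to modules \cite[section 6]{Web}. So it suffices to identify two bimodules.

The bimodule $A$ is spanned by diagrams with one red crossing and with dots at the bottom, using any one reduced expression for each permutation of the strands. The strands at the bottom form a left group and a right group. A diagram is zero if it begins by moving a black strand of the right group to the left of the first red strand of that group.

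Suppose that some black strand of the right group ends up in the left group. Choose a reduced expression in which the one that ends furthest left moves there first. Then the diagram is zero. For any other permutation, choose an expression that first permutes each group and then shuffles them together.

It follows that the idempotents with additional black strands in the left group annihilate $A$, and that placing diagrams side by side defines a surjection from the other bimodule onto $A$. By (W3), the two have the same class in the Grothendieck group, so the surjection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refl}]
Write $E=E_j$ and $F=F_j$. The Rickard complex \cite{CR} is
\[
\Theta=\bigl[\cdots\to F^{(2)}E^{(2)}\to FE\to\mathrm{Id}\bigr],
\]
shifted so that its last term is $q\,\mathrm{Id}$. The inclusion of that term is the required natural map. The complex is invertible, so it has no negative self-extensions.

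By the bubble slide relations \cite{CL}, the degree $2$ bubble labeled $j$ acts on $T$ as a nonzero multiple of $b=2p_j-\sum_{i\sim j}p_i$. We have $\fk w=\fk w'+\frac12\alpha_jb$, where $\fk w'$ is a combination of the $p_i$ with $i\ne j$, with $s_j$-invariant coefficients. These $p_i$ commute with $E$ and $F$. To lift $\Theta$ semilinearly, it therefore suffices to show that $b^{\rm left}+b^{\rm right}$ is null-homotopic on $\Theta$.

First suppose that $E^2$ vanishes in weight zero. This holds whenever there are at most three red strands. Then $\Theta$ is the cone of the counit $\varepsilon\colon FE\to\mathrm{Id}$, and its inverse is given by the unit $\eta\colon\mathrm{Id}\to FE$. After rescaling $\eta$, these satisfy the one-color Soergel relations
\[
\varepsilon\eta=b,\qquad\eta\varepsilon=\tfrac12(b^{\rm left}+b^{\rm right}),
\]
as in \cite{MSV}. The second is obtained by rotating the decomposition of the identity of $EF$ in weight $2$, where $FE=0$, and then sliding the bubble. So $2\eta$ is the required homotopy.

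In this case the lift of $\Theta$ has maps $\varepsilon$ and $\alpha_j\eta$, and the lift of its inverse has maps $\eta$ and $\alpha_j\varepsilon$. The identity on $FE$ and multiplication by $\alpha_j$ on $\mathrm{Id}$ define a closed morphism from the first to the second. It is invertible once $\alpha_j$ is.

In general, the action on $T^{\ul\la}$ factors through the quotient of the $\fk{sl}(2)$ $2$-category by the weights exceeding some bound. The Rickard complex is invertible up to homotopy in this quotient \cite[Theorem 5.18]{Rou}, and the bubble spans the degree $2$ endomorphisms of the identity in weight zero. So $b^{\rm left}$ is homotopic to a scalar multiple of $b^{\rm right}$. Pass to the further quotient by the weights exceeding $2$, where the bubble is still nonzero. The previous case shows that the scalar is $-1$.

Finally, let $(\mu,\alpha_j)=1$. By (W2), $E\Delta_\mu$ is a single standard module, and the coproduct formula gives an exact sequence
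\[
0\to\Delta_{s_j\mu}\to FE\Delta_\mu\to t^{-1}q\,\Delta_\mu\to0.
\]
By adjunction, $\Hom(FE\Delta_\mu,\Delta_\mu)$ is one-dimensional and is spanned by the counit. So the counit is this surjection, and $\Theta\Delta_\mu\cong\Delta_{s_j\mu}$. By duality, $\Theta^{-1}\nabla_\mu\cong\nabla_{s_j\mu}$. Both isomorphisms lift by Lemma~\ref{lem:lift}.
\end{proof}

\end{document}
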